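\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\wh}{\widehat}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Profinite isomorphism by explicit presentations]{An elementary proof that profinite isomorphism is undecidable for residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Wilton proved that, for inclusions $u:P\hookrightarrow\Gamma$ of finitely presented, residually finite groups, one cannot decide whether $\hat u$ is an isomorphism, whether $\hat u$ is onto, or whether $\wh P\cong\wh\Gamma$. We give a short proof that starts from Slobodskoi's theorem on words in finite quotients. All of the presentations are written down explicitly, and no hyperbolic groups are involved.
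\end{abstract}

\maketitle

\section{Introduction}

We write $\wh\Gamma$ for the profinite completion of a group $\Gamma$, that is, the inverse limit of its finite quotients. Bridson and Grunewald \cite{BG} discovered that a proper inclusion $u:P\hookrightarrow\Gamma$ of finitely presented, residually finite groups can induce an isomorphism $\hat u:\wh P\to\wh\Gamma$. Bridson and Wilton then showed that no algorithm recognises when this happens. Our purpose is to give a simpler proof of their theorem.

\begin{thmA}[Bridson--Wilton \cite{BW}]\label{t:main}
There is an algorithm that, on input $n\in\N$, produces finite presentations of residually finite groups $P_n$ and $\Gamma_n$, and a monomorphism $u_n:P_n\hookrightarrow\Gamma_n$ given on the generators, with the following properties:
\begin{enumerate}
\item $\wh P_n\cong\wh\Gamma_n$ exactly when $\hat u_n$ is an isomorphism;
\item $\hat u_n$ is an isomorphism exactly when it is onto;
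\item $\{n\in\N\mid\wh P_n\not\cong\wh\Gamma_n\}$ is a recursively enumerable set that is not recursive.
\end{enumerate}
\end{thmA}

In \cite{BW} the groups $\Gamma_n$ are products of hyperbolic groups. Ours have the form $H_n\times F_n$, where $F_n$ is free and $H_n$ is a semidirect product $(\text{free}\times\text{free abelian})\rtimes\text{free}$. They are built from the presentations in the next theorem. A presentation $\langle X\mid R\rangle$ is \emph{aspherical} if its standard 2-complex is. We call a subset $R_0\subseteq R$ an \emph{abelian basis} if it maps bijectively to a basis of the abelianisation of the free group $F(X)$. A presentation with an abelian basis defines a perfect group.

\begin{thmA}\label{t:tech}
There is an algorithm that, on input $n\in\N$, produces a finite aspherical presentation of a group $Q_n$, together with an abelian basis, in such a way that $\{n\in\N\mid\wh Q_n\neq1\}$ is recursively enumerable and not recursive.
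\end{thmA}

The proof of Theorem \ref{t:main} in \cite{BW} rests on three substantial results: the unsolvability of the profinite triviality problem \cite{BWtriv}, Wise's residually finite Rips construction \cite{wise}, and the effective 1-2-3 Theorem \cite{BHMS}. To connect them, it constructs classifying spaces for universal central extensions by means of tubular bundles and a search for isomorphisms. A shortcut to this last step is noted at the end of \cite{BW}, assuming that some hyperbolic group is not residually finite. Such a group has now been announced \cite{OAI}, but the shortcut still needs all three results.

We use none of them, and we need no classifying space of dimension greater than $2$. A variant of Miller's free-by-free groups \cite[Chapter III]{miller} takes the place of the Rips construction, and the central extension is absorbed into its defining relations. The triviality problem is dealt with by one presentation and a calculation with permutations of six points. Our source of undecidability is Slobodskoi's theorem (Theorem \ref{t:slob}), which is also the starting point of \cite{BWtriv}. Beyond that we quote only Mal'cev's lemma on split extensions, the basic properties of Higman's group, and the asphericity of graphs of aspherical spaces.

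Several ideas are borrowed. The use of fibre products goes back to Platonov and Tavgen' \cite{PT} and to \cite{BG}, and asymmetric ones appear in \cite{genus}. Universal central extensions are used in this setting in \cite{karl}. Proposition \ref{p:inj} is in essence an aspherical case of the 1-2-3 Theorem \cite{BBMS,BHMS}, proved by an argument familiar from free crossed modules, and Proposition \ref{p:iso} is a case of the Platonov--Tavgen' criterion. The count of epimorphisms in Proposition \ref{p:not} and the attachment of Higman groups in Section \ref{s:proof} are taken from \cite{BW}. We prove what we need of each. The closest precedent for Section \ref{s:encode} is the work of van Dobben de Bruyn and Slofstra \cite{DS}. For solution groups, a class of groups generated by involutions, they give an Adian--Rabin construction that preserves finite quotients, using iterated amalgams with finite groups. Our construction is a different one.

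Throughout, $[g,h]=ghg^{-1}h^{-1}$, groups act on the left, and maps between profinite groups are continuous.

\section{Deducing Theorem \ref{t:main} from Theorem \ref{t:tech}}\label{s:reduce}

In this section $Q=\langle X\mid R\rangle$ is a finite aspherical presentation with abelian basis $R_0$, and $F=F(X)$.

\subsection{The pair of groups}

Introduce a new letter $a$ and a set of new letters $T=\{t_x\mid x\in X\}\sqcup\{t_r\mid r\in R\}$. Put $C=\{a\}\cup T$, and for $r\in R$ let $z_r$ be the word $[t_r,a^{-1}]\,r$. Consider the relations
\begin{align}
&txt^{-1}=x,\quad t_xat_x^{-1}=xax^{-1} &&(x\in X,\ t\in T),\label{r1}\\
&[z_r,c]=1 &&(r\in R,\ c\in C),\label{r2}\\
&[z_r,x]=1,\quad z_{r_0}=1 &&(r\in R,\ x\in X,\ r_0\in R_0).\label{r3}
\end{align}

\begin{definition}\label{d:pair}
Let
\[
P=\langle X,C\mid \eqref{r1},\eqref{r2}\rangle,\qquad
H=\langle X,C\mid \eqref{r1},\eqref{r2},\eqref{r3}\rangle,\qquad
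\Gamma=H\times F.
\]
Let $\eta:P\to H$ be the quotient map, let $\rho:P\to F$ be the homomorphism that fixes $X$ and kills $C$, and let $u=(\eta,\rho):P\to\Gamma$. Thus $u(x)=(x,x)$ for $x\in X$ and $u(c)=(c,1)$ for $c\in C$.
\end{definition}

Setting every $z_r$ equal to $1$ would turn $H$ into Miller's group. The usual proof that his group is residually finite applies to $H$ as well.

\begin{lemma}\label{l:rf}
The group $\Gamma$ is residually finite.
\end{lemma}

\begin{proof}
Add to the presentation of $H$ a generator $\zeta_r$ and the relation $\zeta_r=z_r$, for each $r\in R$. This relation can be rewritten as $t_rat_r^{-1}=ar\zeta_r^{-1}$. Relations \eqref{r2} and \eqref{r3} say that the $\zeta_r$ are central and that $\zeta_r=1$ for $r\in R_0$. So we have the standard presentation of
\[
\bigl(F(X\cup\{a\})\times Z\bigr)\rtimes F(T),
\]
where $Z$ is free abelian on $\{\zeta_r\mid r\notin R_0\}$, and $t_x$ and $t_r$ act by the automorphisms that fix $X$ and $Z$ pointwise and send $a$ to $xax^{-1}$ and $ar\zeta_r^{-1}$ respectively. By Mal'cev's lemma \cite{malcev}, a semidirect product of residually finite groups is residually finite if the normal factor is finitely generated. Hence $H$ is residually finite, and so is $H\times F$.
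\end{proof}

Let $N<P$ be the subgroup generated by $C$, and let $M$ be the normal closure in $P$ of $\{z_r\mid r\in R\}$. Note that $\ker\eta\subseteq M$ and that $\rho(z_r)=r$.

\begin{lemma}\label{l:NM}
We have $N=\ker\rho$, so $P=N\rtimes F$. Moreover $[M,N]=1$ and $P/NM=Q$.
\end{lemma}

\begin{proof}
Each $x\in X$ commutes with $T$, and $xax^{-1}=t_xat_x^{-1}\in N$. Conjugating this equation by $t_x^{-1}x^{-1}$ gives $x^{-1}ax=t_x^{-1}at_x\in N$. So $N$ is normal, and killing $C$ in the presentation shows that $P/N=F$. The centraliser of $N$ is then normal too. It contains every $z_r$ by \eqref{r2}, so it contains $M$. Finally, $\rho(M)$ is the normal closure of $R$ in $F$, so $P/NM=Q$.
\end{proof}

The next proof is the only place where asphericity is used.

\begin{proposition}\label{p:inj}
The map $u$ is injective. In particular, $P$ is residually finite.
\end{proposition}

\begin{proof}
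Since $\ker u\subseteq M\cap N$, it is enough to show that $D=M\cap N$ is trivial. Let $K=\ker(F\to Q)$. Then $\rho$ maps $M$ onto $K$ with kernel $D$. As $D$ is central in $M$ and $K$ is free, $M\cong D\times K$. Therefore $D$ is isomorphic to the kernel of $\rho_*:M^{\ab}\to K^{\ab}$.

Both $N$ and $M$ act trivially on $M^{\ab}$ by conjugation. So $M^{\ab}$ is a $\Z Q$-module, generated by the classes of the $z_r$, and $\rho_*$ is a module map. On the other hand, $K^{\ab}$ is the module of cellular 1-cycles in the universal cover of the 2-complex of $\langle X\mid R\rangle$. This cover is contractible, so the boundary map takes its 2-chains isomorphically onto its 1-cycles. In other words, $K^{\ab}$ is the free $\Z Q$-module on the classes of the relators $r\in R$. Thus $\rho_*$ carries a generating family to a basis, and so it is injective.
\end{proof}

\subsection{Comparing the profinite completions}

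\begin{proposition}\label{p:iso}
If $\wh Q=1$, then $\hat u$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} The group $\widetilde Q=H/\eta(N)$ is generated by $X$. By \eqref{r3}, the words in $R_0$ are trivial in $\widetilde Q$ and those in $R$ are central. So a finite quotient of $\widetilde Q$ is perfect, and modulo its centre it is a finite quotient of $Q$, hence trivial. Being both perfect and abelian, it is itself trivial. It follows that in any finite quotient of $\Gamma$ the subgroups $u(N)=\eta(N)\times1$ and $H\times1$ have the same image. Since $\Gamma=(H\times1)\,u(P)$, the group $u(P)$ maps onto every finite quotient of $\Gamma$. Thus $\hat u$ is onto.

\emph{Injectivity.} It suffices to show that every epimorphism $\phi$ from $P$ to a finite group $\Phi$ factors through $u$. Since $P/NM=Q$ and $\wh Q=1$, the group $\Phi$ is the product of the commuting subgroups $\phi(N)$ and $\phi(M)$. For each $x\in X$ write
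\[
\phi(x)=\alpha(x)\beta(x),\qquad \alpha(x)\in\phi(N),\quad\beta(x)\in\phi(M).
\]
Extend $\beta$ to a homomorphism $F\to\phi(M)$. The elements $\alpha(x)$ and $\phi(x)$ act in the same way on $\phi(N)$ by conjugation, so $\alpha$ extends to a homomorphism $P=N\rtimes F\to\phi(N)$ that agrees with $\phi$ on $N$. For all $p\in P$ we have
\[
\phi(p)=\alpha(p)\,\beta(\rho(p)),
\]
because the two sides are homomorphisms that agree on $N\cup X$.

The element $\alpha(z_r)$ commutes with $\alpha(N)=\phi(N)$, by \eqref{r2}. It lies in $\phi(N)$, so it also commutes with $\phi(M)$. Hence it is central in $\Phi$. Since $R_0$ is an abelian basis, there is a homomorphism $\chi$ from $F$ to the centre of $\Phi$ with $\chi(r)=\alpha(z_r)$ for all $r\in R_0$. The homomorphism $p\mapsto\alpha(p)\chi(\rho(p))^{-1}$ respects the relations \eqref{r3}, so it descends to $\bar\alpha:H\to\Phi$. Now
\[
(h,f)\longmapsto\bar\alpha(h)\,\chi(f)\,\beta(f)
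\]
is a homomorphism $\Gamma\to\Phi$ whose composition with $u$ is $\phi$.
\end{proof}

\begin{proposition}\label{p:not}
If $\wh Q\neq1$, then $\hat u$ is not onto and $\wh P\not\cong\wh\Gamma$.
\end{proposition}

\begin{proof}
Since $Q$ is perfect, it maps onto a non-abelian finite simple group $S$. The resulting epimorphism $\phi_0:P\to P/NM\to S$ factors through both $\eta$ and $\rho$. The two factorisations give an epimorphism $\Gamma\to S\times S$ that sends $u(P)$ into the diagonal, so $\hat u$ is not onto.

For a finitely generated group $\Lambda$, let $e(\Lambda)$ be the number of epimorphisms $\Lambda\to S$. This is finite and depends only on $\wh\Lambda$. An epimorphism $P\to S$ sends $M$ and $N$ to commuting normal subgroups, so it kills one of them and therefore factors through $\eta$ or $\rho$. Since $\phi_0$ does both, $e(P)<e(H)+e(F)$. No epimorphism $H\times F\to S$ factors through both projections, so $e(H)+e(F)\leq e(\Gamma)$. Hence $\wh P\not\cong\wh\Gamma$.
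\end{proof}

\subsection{Conclusion of the reduction}

Apply Definition \ref{d:pair} to the presentations of the groups $Q_n$ in Theorem \ref{t:tech}. This gives, by explicit formulas, finite presentations of groups $P_n$ and $\Gamma_n$ and maps $u_n:P_n\to\Gamma_n$. The groups are residually finite and the maps are injective, by Lemma \ref{l:rf} and Proposition \ref{p:inj}. By Propositions \ref{p:iso} and \ref{p:not}, each of the statements ``$\hat u_n$ is an isomorphism'', ``$\hat u_n$ is onto'' and ``$\wh P_n\cong\wh\Gamma_n$'' is equivalent to $\wh Q_n=1$. Theorem \ref{t:main} follows.
\qed

\section{Encoding a word with permutations}\label{s:encode}

Let $G=\langle B\mid V\rangle$ be a finite presentation whose relators are non-trivial in $F(B)$, and let $w\in F(B)$. Take a set of new letters
\[
I=\{p_b,q_b\mid b\in B\}\cup\{s\},
\]
and let $v\mapsto\bar v$ be the embedding $F(B)\to F(I)$ that sends $b$ to $p_bq_b$. Write $\gamma=[\bar w,s]$ and, with one more letter $\sigma$, define
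\begin{equation}\label{e:Gw}
G_w=\bigl\langle\, I,\sigma\ \bigm|\ \bar v=1\ \ (v\in V),\ \ (i\sigma^2)^3=i^2\ \ (i\in I),\ \ \sigma^4=(\gamma\sigma)^3\,\bigr\rangle.
\end{equation}
The following proposition reproves the Encoding Theorem of \cite{BWtriv}.

\begin{proposition}\label{p:encode}
The relators $(i\sigma^2)^3i^{-2}$ $(i\in I)$ and $\sigma^4(\gamma\sigma)^{-3}$ form an abelian basis for \eqref{e:Gw}. Moreover, $\wh{G_w}=1$ if and only if $w$ dies in every finite quotient of $G$.
\end{proposition}

\begin{proof}
The listed relators abelianise to $i+6\sigma$ and $\sigma$, which proves the first assertion.

Suppose that $w$ dies in every finite quotient of $G$. Since $v\mapsto\bar v$ induces a homomorphism $G\to G_w$, in any finite quotient of $G_w$ we have $\bar w=1$, and so $\gamma=1$. The last relation then gives $\sigma=1$, and the middle ones give $i=1$ for all $i\in I$. Thus $\wh{G_w}=1$.

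Conversely, suppose that $G$ acts on a finite set $\Delta$ and that $w$ moves a point $\delta$. We shall construct a non-trivial action of $G_w$ on a finite set.

Let $G$ act on the first coordinate of $\Delta\times\{0,1\}$, and let $L$ be the symmetric group of this set. Every element of $L$ is a product of two elements of square $1$: on a cycle $\Z/m$, the map $k\mapsto k+1$ is $k\mapsto-k$ followed by $k\mapsto1-k$. So there is a homomorphism $\lambda:F(I)\to L$ such that $\lambda(i)^2=1$ for all $i\in I$, each $\lambda(p_bq_b)$ is the permutation induced by $b$, and $\lambda(s)$ is the transposition of $(\delta,0)$ and $(\delta,1)$. Then $\lambda(\bar v)=1$ for all $v\in V$. The element $\varepsilon=\lambda(\gamma)$ is the product of two disjoint transpositions, one over $w\delta$ and one over $\delta$, so it has order $2$.

Let each $i\in I$ act on $\Omega=\{1,2,3\}\times L$ by
\[
(1,g)\mapsto(2,\lambda(i)g),\qquad(2,g)\mapsto(1,\lambda(i)g),\qquad(3,g)\mapsto(3,g).
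\]
Then $i^2$ acts trivially. A word $y\in F(I)$ of even length acts on each of the first two copies of $L$ as left multiplication by $\lambda(y)$, and fixes the third copy pointwise. In particular, $\bar v$ acts trivially for all $v\in V$.

It remains to define the action of $\sigma$. Partition $L$ into pairs $\{g,\varepsilon g\}$ and choose a representative $g$ in each. This divides $\Omega$ into blocks of six points, which we label $k=(k,g)$ and $k'=(k,\varepsilon g)$ for $k=1,2,3$. On each block $\gamma$ acts as $(1\ 1')(2\ 2')$. Let $\sigma$ act on each block as
\[
\sigma=(1\ 1')(2\ 2'\ 3\ 3').
\]
Then $\gamma\sigma=(2'\ 3\ 3')$, so $\sigma^4$ and $(\gamma\sigma)^3$ both act trivially. Also $\sigma^2=(2\ 3)(2'\ 3')$; that is, for every $g\in L$ it fixes $(1,g)$ and exchanges $(2,g)$ with $(3,g)$. Hence the cycles of $i\sigma^2$ are
\[
(1,g)\mapsto(2,\lambda(i)g)\mapsto(3,\lambda(i)g)\mapsto(1,g),
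\]
and $(i\sigma^2)^3$ acts trivially, as does $i^2$. All of the relations in \eqref{e:Gw} therefore hold, and $\sigma$ acts non-trivially.
\end{proof}

\section{Proving Theorem \ref{t:tech} with Higman's group}\label{s:proof}

We use Slobodskoi's theorem in the form recorded in \cite[Theorem 2.1]{BWtriv}.

\begin{theorem}[Slobodskoi \cite{slob}]\label{t:slob}
For some finitely presented group $G=\langle B\mid V\rangle$, the words $w\in F(B)$ that survive in a finite quotient of $G$ form a recursively enumerable set that is not recursive.
\end{theorem}

We also need two classical facts. First, Higman's group
\[
J=\langle d_1,\dots,d_4\mid d_{j+1}^{-1}d_jd_{j+1}d_j^{-2}\ \ (j\in\Z/4)\rangle
\]
has no non-trivial finite quotients, $d_1$ has infinite order \cite{higman}, and the given presentation is aspherical \cite{DV}. Secondly, a graph of aspherical complexes whose edge maps are $\pi_1$-injective has aspherical total space \cite[Proposition 3.6]{SW}.

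Fix $G$ as in Theorem \ref{t:slob}, and list the elements of $F(B)$ in shortlex order as $w_0,w_1,\dots$. Given $n$, write $\langle Y\mid W\rangle$ for the presentation \eqref{e:Gw} of $G_{w_n}$, and $W_0$ for its abelian basis. For each $v\in W$, adjoin the generators $d_{v,1},\dots,d_{v,4}$ and the relators of a new copy $J_v$ of $J$, and replace the relator $v$ by $vd_{v,1}^{-1}$. Let $Q_n$ be the group with this presentation.

Join the rose on $Y$ to the 2-complex of each $J_v$ by an annulus, with its ends attached along the loops $v$ and $d_{v,1}$. These loops have infinite order in $F(Y)$ and $J_v$ respectively, so the resulting space is aspherical. Collapsing the arc that joins the base points in each annulus is a homotopy equivalence onto the 2-complex of our presentation. Thus the presentation is aspherical.

The relators of $J_v$ abelianise to $-d_{v,1},\dots,-d_{v,4}$. So the relators of all the $J_v$, together with the words $vd_{v,1}^{-1}$ for $v\in W_0$, form an abelian basis.

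Every homomorphism from $Q_n$ to a finite group kills each $J_v$, and killing all of the $J_v$ in $Q_n$ leaves $G_{w_n}$. So $\wh Q_n\cong\wh{G_{w_n}}$. By Proposition \ref{p:encode}, $\wh Q_n\neq1$ if and only if $w_n$ survives in a finite quotient of $G$. Theorem \ref{t:tech} now follows from Theorem \ref{t:slob}.
\qed

\begin{remarks}
(1) Only the last relator of \eqref{e:Gw} depends on $w$. Consequently the numbers of generators and relators in our presentations of $P_n$ and $\Gamma_n$ are all independent of $n$.

(2) The link with the approach of \cite{BG} and \cite{BW} is that $u(P)$ is the fibre product of $H$ and $F$ over $\widetilde Q=H/\eta(N)$, and $\widetilde Q$ is the universal central extension of $Q$. No classifying space for $\widetilde Q$ is needed because Proposition \ref{p:inj} identifies $P$ using only the relation module of $Q$.
\end{remarks}

\begin{thebibliography}{99}

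\bibitem{BBMS} G.~Baumslag, M.~R.~Bridson, C.~F.~Miller III and H.~Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{karl} M.~R.~Bridson, \emph{Decision problems and profinite completions of groups}, J. Algebra \textbf{326} (2011), 59--73.

\bibitem{genus} M.~R.~Bridson, \emph{The strong profinite genus of a finitely presented group can be infinite}, J. Eur. Math. Soc. \textbf{18} (2016), 1909--1918.

\bibitem{BG} M.~R.~Bridson and F.~J.~Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. (2) \textbf{160} (2004), 359--373.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

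\bibitem{BW} M.~R.~Bridson and H.~Wilton, \emph{The isomorphism problem for profinite completions of finitely presented, residually finite groups}, Groups Geom. Dyn. \textbf{8} (2014), 733--745; arXiv:1401.2790.

\bibitem{BWtriv} M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem{DS} J.~van Dobben de Bruyn and W.~Slofstra, \emph{An Adian--Rabin theorem for quantum automorphism groups of graphs}, preprint (2026), arXiv:2610.40590.

\bibitem{DV} E.~Dyer and A.~T.~Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. \textbf{16} (1973), 332--352.

\bibitem{higman} G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{malcev} A.~I.~Mal'cev, \emph{On homomorphisms onto finite groups}, Ivanov. Gos. Ped. Inst. Uchen. Zap. \textbf{18} (1958), 49--60.

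\bibitem{miller} C.~F.~Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton University Press, 1971.

\bibitem{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{PT} V.~P.~Platonov and O.~I.~Tavgen', \emph{On Grothendieck's problem on profinite completions of groups}, Soviet Math. Dokl. \textbf{33} (1986), 822--825.

\bibitem{SW} P.~Scott and T.~Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 137--203.

\bibitem{slob} A.~M.~Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika \textbf{20} (1981), 207--230.

\bibitem{wise} D.~T.~Wise, \emph{A residually finite version of Rips's construction}, Bull. London Math. Soc. \textbf{35} (2003), 23--29.

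\end{thebibliography}

\end{document}
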